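\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}

\begin{document}

\title{Aligned Subspaces and Degrees of Freedom of the Symmetric MIMO Interfering Broadcast Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Yang on the degrees of freedom (DoF) of the $G$-cell $K$-user $M\times N$ MIMO interfering broadcast channel. The theorem splits the ratios $M/N$ into two regions. In Region II the DoF per user follow a zigzag curve and are achieved by linear interference alignment (IA). In Region I, for a certain set of ratios, they equal $MN/(M+KN)$ and are achieved by asymptotic IA.

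Our proof needs no tree or chain of genies. One entropy inequality reduces the converse to the question of how far transmit subspaces can be compressed at the receivers they disturb. A rank identity answers this question in Region II, and a count of equations answers it in Region I. The same answer shows that the linear IA equations are solvable in Region II. The proof treats downlink and uplink together and covers every ratio in Region I.
\end{abstract}

\section{Introduction}
At high signal-to-noise ratio (SNR), the cost of inter-cell interference (ICI) in a multi-input-multi-output (MIMO) network is measured by its degrees of freedom (DoF). Two kinds of interference alignment (IA) reduce this cost. Asymptotic IA uses long symbol extensions \cite{CJ,GJ,GMK}. Linear IA uses none, and is limited by a count of equations and unknowns called the proper condition \cite{Yetis,BCT,RLL}.

For the three-user MIMO interference channel, the DoF form a zigzag function of the antenna numbers \cite{WGJ}; see \cite{BCT} for linear schemes. For more users, Wang, Sun and Jafar \cite{WSJ} obtained converses in many cases by genie chains. For cellular networks, Sridharan and Yu \cite{SY} settled two cells with two or three users each, and a finite set of antenna ratios in every larger network.

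Liu and Yang \cite{LY} gave the general result for the symmetric interfering broadcast channel (IBC). It covers all antenna ratios in Region II and those in a recursively defined set $\mathcal Q$ in Region I. Their converse grows a tree of genies, tracks its dimensions by generalized Fibonacci sequences, and uses a principle that genies of equal dimension resolve equal amounts of interference. Their transceiver comes from merging vertices of the tree into alignment graphs.

A simpler proof has to answer three questions.
\begin{enumerate}
\item Why do dimensions of subspaces limit arbitrary codes?
\item Where does the zigzag come from, and why is it absent in Region I?
\item Why is the zigzag achievable?
\end{enumerate}
We answer them as follows, using no result of \cite{LY}.
\begin{enumerate}
\item We introduce \emph{admissible ratios}, which limit the compression of transmit subspaces by a generic channel. One entropy inequality shows that each admissible ratio $c$ gives the converse $(K+c)d\le\max\{M,cN\}$.
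\item Admissibility survives two elementary operations on a channel, transposition and complementation. Starting from $c=0$, they generate the points at which the zigzag meets the curve $MN/(M+KN)$. In Region I, the proper condition shows that \emph{every} ratio is admissible, so the set $\mathcal Q$ is not needed.
\item Admissibility of two neighboring ratios makes the Jacobian of the IA equations invertible. This gives linear achievability.
\end{enumerate}

The tools have well-known origins. Lemma~\ref{L:gauss} is a variant of the Gaussian extremality theorem of Anantharam, Jog and Nair \cite{AJN}, proved by the estimation argument of Verd\'u and Guo \cite{VG}. Lemma~\ref{L:snr} adapts the finiteness argument for Brascamp--Lieb constants \cite{BCCT}; the link of these inequalities with quiver representations is developed in \cite{CD}. Lemma~\ref{L:count} is Schofield's criterion \cite{Sch}, known for IA from \cite{BCT,RLL,RLW}. Complementation is a reflection functor \cite{BGP}. Lemma~\ref{L:interval} combines the uniqueness argument of Harder and Narasimhan \cite{HN} with a count used by Reineke for dimension expanders \cite{Rei}. Closest in spirit is Sun's recent work \cite{Sun} on distributed computation over finite fields, where the geometry of generic subspaces drives an entropy converse and yields a curve with rational and zigzag parts. Our contribution is to combine these tools into a proof of the DoF theorem. All the lemmas are proved below.

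Section~\ref{S:model} gives the model and Section~\ref{S:main} states the results. Sections~\ref{S:upper} and~\ref{S:lower} prove the upper and lower bounds, and Section~\ref{S:end} concludes.

\emph{Notations:} $(\cdot)^T$ and $(\cdot)^H$ denote transpose and Hermitian transpose, $x^+=\max\{x,0\}$, and $\avg$ is the arithmetic mean. $S^\perp$ is the annihilator of $S$ under the bilinear form $v^Tw$. Logarithms are natural. Differential entropy $h$ is shifted by $\log\pi e$ per complex dimension, so that $\CN(0,Q)$ has entropy $\log\det Q$.

\section{System Model and Definition}\label{S:model}
\subsection{System Model}
There are $G\ge2$ cells. Each has one base station (BS) with $M$ antennas and $K$ users with $N$ antennas each. Let $H_{ju}\in\mathbb C^{M\times N}$ be the channel from user $u$ to BS $j$. The uplink and the downlink (the IBC) are, respectively,
\[
y_j=\sum_u H_{ju}x_u+z_j,\qquad y_u=\sum_j H_{ju}^Tx_j+z_u,
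\]
with independent $\CN(0,I)$ noises. Each user has one independent message, and each transmitter has average power at most $\gamma$.

The channel coefficients are i.i.d.\ with a density, satisfy $\mathbb E\log(1+|H_{ju}(1,1)|)<\infty$, and are known to all nodes in advance. They are either drawn once (\emph{constant} channels) or drawn anew in each slot (\emph{time-varying} channels). Statements hold for almost every realization. Time variation is needed only for asymptotic IA, as in \cite{LY}.

\begin{definition}
Let $R(\gamma)$ be the supremum of the rates that all users can achieve simultaneously, and let $\bar d(M,N)=\limsup_{\gamma\to\infty}R(\gamma)/\log\gamma$. The \emph{DoF per user with finite spatial extensions} are $d=\sup_{m\ge1}\bar d(mM,mN)/m$.
\end{definition}

\subsection{Related Notions}
Fix one direction, uplink or downlink. From now on $u$ indexes its $n_T$ transmitters and $j$ its $n_R$ receivers. We write $u\sim j$ when they lie in different cells. Put
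\[
a=(G-1)K .
\]
Each receiver has $\nu$ interferers, where $\nu=a$ in the uplink and $\nu=a/K$ in the downlink. A \emph{channel of size $(p,q)$} is a family $H=(H_{ju})_{u\sim j}$ of $q\times p$ matrices. Thus it consists of the cross links only.

\begin{definition}
An \emph{aligned pair} $(S,T)$ of $H$ consists of subspaces $S_u\subseteq\mathbb C^p$ and $T_j\subseteq\mathbb C^q$ with $H_{ju}S_u\subseteq T_j$ whenever $u\sim j$. Its \emph{pattern} is the list of their dimensions. We write $|S|=\avg_u\dim S_u$ and $|T|=\avg_j\dim T_j$.
\end{definition}

\begin{definition}
A ratio $c\in[0,\infty)$ is \emph{admissible} for the given direction if, for all integers $p,q\ge0$ and almost every channel of size $(p,q)$, every aligned pair satisfies
\begin{equation}\label{E:adm}
c|S|-|T|\le(cp-q)^+ .
\end{equation}
By convention $\infty$ is admissible.
\end{definition}

In words, no aligned pair does better than the two trivial ones, the zero spaces and the full spaces. Clearly $0$ is admissible.

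\section{Information Theoretic Maximal DoF}\label{S:main}
\subsection{DoF Bounds}
\subsubsection{Decomposition and Proper DoF Bounds}
Following \cite{LY}, let
\[
d^{\mathrm{Decom}}=\frac{MN}{M+KN},\qquad d^{\mathrm{Proper}}=\frac{M+N}{GK+1}.
\]
Region I is the set of ratios $c=M/N$ with $d^{\mathrm{Proper}}<d^{\mathrm{Decom}}$, or equivalently $c+K/c<a$. Region II consists of all other ratios.

\subsubsection{Quantity DoF Bound}
Define
\begin{equation}\label{E:seq}
C_0^\A=\infty,\qquad C_n^\A=a-K/C_{n-1}^\A,\qquad C_n^\B=K/C_n^\A ,
\end{equation}
stopping if $C_n^\A=0$. These are the two sequences of \cite{LY}.

If $a^2<4K$, then $G=2$, $K\le3$, and Region I is empty. For $K=1,2,3$ the sequence $C^\A$ is $(\infty,1,0)$, $(\infty,2,1,0)$ and $(\infty,3,2,\frac32,1,0)$, respectively. Otherwise $c+K/c=a$ has positive roots $\xi^\B\le\xi^\A$, and Region I is $(\xi^\B,\xi^\A)$. The map $c\mapsto a-K/c$ is increasing, fixes $\xi^\A$, and lies below the identity on $(\xi^\A,\infty)$. Hence $C_n^\A$ decreases to $\xi^\A$ and $C_n^\B$ increases to $\xi^\B$.

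So a ratio $M/N$ in Region II that is not a root satisfies $r\le M/N\le r'$ for two consecutive terms $r<r'$ of one sequence. If it is a root, put $r=r'=M/N$. This happens only for
\begin{equation}\label{E:exc}
(G,K,M/N)=(3,1,1)\quad\text{or}\quad(2,4,2),
\end{equation}
since rational roots of $c^2-ac+K$ are integers and $1/\xi^\A+1/\xi^\B=G-1$. In all cases
\begin{equation}\label{E:nbr}
r+K/r'=a .
\end{equation}
The quantity DoF bound is
\[
d^{\mathrm{Quan}}=\min\left\{\frac{M}{K+r},\ \frac{N}{1+K/r'}\right\}.
\]
When $M/N$ is itself a term of a sequence, either choice of $(r,r')$ gives $d^{\mathrm{Decom}}$.

\subsection{Information Theoretic Maximal DoF}
Let $\mathcal C$ consist of all $C_n^\A$, all $C_n^\B$, and all $c>0$ with $c+K/c\le a$. The following results hold in both the downlink and the uplink.

\begin{theorem}[DoF Upper-bound]\label{T:upper}
For constant or time-varying channels and every $c\in\mathcal C$,
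\begin{equation}\label{E:main}
d\le\frac{\max\{M,cN\}}{K+c},
\end{equation}
where $c=\infty$ gives $d\le N$. Taking $c=M/N$ gives $d\le d^{\mathrm{Decom}}$ in Region I. Taking $c=r$ and $c=r'$ gives $d\le d^{\mathrm{Quan}}$ in Region II.
\end{theorem}

\begin{theorem}[Achievable DoF]\label{T:lower}
In Region II, linear IA with a finite spatial extension and no symbol extension achieves $d^{\mathrm{Quan}}$. For time-varying channels and all $M,N$, asymptotic IA achieves $d^{\mathrm{Decom}}$.
\end{theorem}

\begin{corollary}[Information Theoretic Maximal DoF]\label{C:main}
In Region II, $d=d^{\mathrm{Quan}}$. In Region I, $d=d^{\mathrm{Decom}}$ for time-varying channels.
\end{corollary}

These statements contain Theorems 1 and 2 and Corollary 1 of \cite{LY}, with the restriction to $\mathcal Q$ removed.

\subsection{IA Feasible Condition}
Both proofs use one fact about the IA equations. Fix a size $(p,q)$ and a pattern. The channels having an aligned pair with that pattern form an algebraic set, because the projection of a Zariski closed set along a projective variety (here a product of Grassmannians) is Zariski closed \cite[Lecture~3]{Har}. So this set is either null or the whole space. In the latter case we call the pattern \emph{feasible}. There are finitely many patterns, so for almost every channel the patterns that occur are exactly the feasible ones.

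We write $(s,t)$ for the uniform pattern with all $\dim S_u=s$ and all $\dim T_j=t$.

\begin{lemma}\label{L:count}
Consider uplink channels of size $(s+s',t+t')$.
\begin{enumerate}
\item[(a)] If $(s,t)$ is feasible, then $Kss'+tt'\ge ast'$.
\item[(b)] Suppose that $Kss'+tt'=ast'$, and that there are channels $H'$ of size $(s,t)$ and $H''$ of size $(s',t')$ for which the system
\begin{equation}\label{E:hom}
H''_{ju}\varphi_u=\psi_jH'_{ju}\quad(u\sim j),\qquad \varphi_u\in\mathbb C^{s'\times s},\ \psi_j\in\mathbb C^{t'\times t},
\end{equation}
has only the zero solution. Then $(s,t)$ is feasible.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $S_u$ and $T_j$ be the column spans of $\left[\begin{smallmatrix}I\\ \varphi_u\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}I\\ \psi_j\end{smallmatrix}\right]$. Write $H_{ju}=\left[\begin{smallmatrix}H'_{ju}&B_{ju}\\ F_{ju}&H''_{ju}\end{smallmatrix}\right]$. The pair is aligned exactly when
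\[
F_{ju}=\psi_jH'_{ju}-H''_{ju}\varphi_u+\psi_jB_{ju}\varphi_u\qquad(u\sim j).
\]
So the channels with such a pair form the image of a polynomial map $(H',H'',B,\varphi,\psi)\mapsto(H',H'',B,F)$. Here $(\varphi,\psi)$ has $G(Kss'+tt')$ entries and $F$ has $Gast'$ entries.

If the first number is smaller, the image is null. Every pair with pattern $(s,t)$ has the above form after a permutation of the antennas at each node, so (a) follows. Under the hypotheses of (b), the Jacobian at the given $H',H''$ and $\varphi=\psi=0$ is square and injective. By the inverse function theorem the image contains an open set, so the pattern is feasible.
\end{IEEEproof}

\section{Proof of DoF Upper-bound}\label{S:upper}
\subsection{Example}
Consider first an uplink scheme in which each user sends $d$ streams along a subspace $S_u$. Each BS needs $Kd$ dimensions free of ICI, so the ICI spaces satisfy $|T|\le M-Kd$. If $c$ is admissible, then \eqref{E:adm} gives $cd-(M-Kd)\le(cN-M)^+$, which is \eqref{E:main}.

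For instance, let $G=3$, $K=2$ and $(M,N)=(38,11)$. Lemma~\ref{L:moves} below allows the steps $c\mapsto4-c$ and $c\mapsto1/(2-1/c)$. They lead from $0$ to $4$, then to $4/7$, and then to $24/7$. The last ratio gives $d\le38/(2+24/7)=7$.

We now show that admissible ratios bound all codes, and then that all ratios in $\mathcal C$ are admissible.

\subsection{Proof of DoF Upper-bound}
\subsubsection{Entropy Inequality}
Fix a direction and $0<c<\infty$. For a channel $H$ of size $(p,q)$, define
\[
\Phi_\gamma(H)=\min_{Q_u\succ0}\Big\{\avg_j\log\det R_j-c\avg_u\log\det Q_u+\gamma^{-1}\avg_u\tr Q_u\Big\},
\qquad R_j=I+\sum_{u\sim j}H_{ju}Q_uH_{ju}^H .
\]
The minimum exists because $\log\det R_j\ge0$ and $\lambda/\gamma-c\log\lambda\to\infty$ as $\lambda\to0$ or $\lambda\to\infty$. Minimizing this scalar function also shows that
\begin{equation}\label{E:unif}
\Phi_\gamma(H)\ge-cp\log(c\gamma)\quad\text{for all }H .
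\end{equation}
At a minimizer the derivative in $Q_u$ vanishes:
\begin{equation}\label{E:stat}
\frac{n_T}{n_R}\sum_{j\sim u}H_{ju}^HR_j^{-1}H_{ju}=cQ_u^{-1}-\gamma^{-1}I .
\end{equation}

Call a random vector \emph{smoothed} if it has finite second moment and is the sum of some vector and an independent $\CN(0,I)$ vector.

\begin{lemma}\label{L:gauss}
Let $H(1),\dots,H(\ell)$ be channels of size $(p,q)$, and let $H_{ju}=\mathrm{diag}\{H_{ju}(1),\dots,H_{ju}(\ell)\}$. Let $X_u\in\mathbb C^{\ell p}$ be independent smoothed vectors, and let $Y_j=\sum_{u\sim j}H_{ju}X_u+z_j$ with independent $\CN(0,I)$ noise. Then
\[
\avg_jh(Y_j)-c\avg_uh(X_u)+\gamma^{-1}\avg_u\mathbb E\|X_u\|^2\ \ge\ \sum_{i=1}^\ell\Phi_\gamma(H(i)).
\]
\end{lemma}
\begin{IEEEproof}
Let $V\in\mathbb C^k$ be smoothed and $\Lambda\succ0$. Put $V^\tau=\sqrt\tau\,V+W$ with an independent $W\sim\CN(0,\Lambda)$. Let $E_V(\tau)$ be the covariance of $V-\mathbb E[V|V^\tau]$, and put $\Delta_V=E_V-\Lambda/(1+\tau)$. The I-MMSE identity \cite{GSV}, valid for every $V$ with finite second moment, states that $\frac{d}{d\tau}I(V;V^\tau)=\tr(\Lambda^{-1}E_V)$. Hence
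\begin{equation}\label{E:immse}
h(V)-\log\det\Lambda=\lim_{\tau\to\infty}\big[I(V;V^\tau)-k\log(1+\tau)\big]=\int_0^\infty\tr(\Lambda^{-1}\Delta_V)\,d\tau .
\end{equation}
The first equality uses $h(V+\epsilon W)\to h(V)$. This holds because $0\le h(V+\epsilon W)-h(V)\le I(W;Z+\epsilon W)$, where $Z$ is the Gaussian summand of $V$.

Let $Q_u$ and $R_j$ be the block diagonal matrices formed from minimizers for the $\ell$ slots. They satisfy \eqref{E:stat}. Take $\Lambda=Q_u$ for $X_u$, $\Lambda=I$ for $z_j$, and $\Lambda=R_j$ for $Y_j$. We may then realize $Y_j^\tau$ as $\sum_{u\sim j}H_{ju}X_u^\tau+z_j^\tau$. Estimating $Y_j$ from this sum is no easier than estimating it from all the $X_u^\tau$ and $z_j^\tau$. In the latter case the errors of the summands are independent, and $\Delta_{z_j}=0$. Therefore
\[
\Delta_{Y_j}\succeq\sum_{u\sim j}H_{ju}\Delta_{X_u}H_{ju}^H .
\]
Multiply by $R_j^{-1}$, take traces, average over $j$, and use \eqref{E:stat}:
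\[
\avg_j\tr(R_j^{-1}\Delta_{Y_j})\ge c\avg_u\tr(Q_u^{-1}\Delta_{X_u})-\gamma^{-1}\avg_u\tr\Delta_{X_u}.
\]
The linear estimator $\sqrt\tau X_u^\tau/(1+\tau)$ shows that $\tr\Delta_{X_u}\le(\mathbb E\|X_u\|^2-\tr Q_u)/(1+\tau)^2$. Insert this bound and integrate over $\tau$ using \eqref{E:immse}. The result is the claim.
\end{IEEEproof}

\begin{lemma}\label{L:snr}
If every aligned pair of $H$ satisfies $c|S|-|T|\le\delta$, then $\liminf_{\gamma\to\infty}\Phi_\gamma(H)/\log\gamma\ge-\delta$.
\end{lemma}
\begin{IEEEproof}
Take a sequence of $\gamma$ realizing the lower limit. Write the minimizers as $Q_u=\sum_k\gamma^{e_{uk}}v_{uk}v_{uk}^H$ with orthonormal eigenvectors. By \eqref{E:stat}, $Q_u\preceq c\gamma I$. Passing to a subsequence, we may assume that each $v_{uk}$ converges and that each $e_{uk}$ has a limit in $[-\infty,1]$.

For $0<\theta<1$, let $S_u(\theta)$ be spanned by the limit eigenvectors whose limit exponents exceed $\theta$. Let $T_j(\theta)=\sum_{u\sim j}H_{ju}S_u(\theta)$, so that $(S(\theta),T(\theta))$ is aligned. The integral of $\dim S_u(\theta)$ is the sum of the positive limit exponents, so
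\[
\limsup\frac{\log\det Q_u}{\log\gamma}\le\int_0^1\dim S_u(\theta)\,d\theta .
\]
Next fix $\theta$. For some $\epsilon>0$ and all large $\gamma$,
\[
R_j\succeq\gamma^{\theta+\epsilon}\sum(H_{ju}v_{uk})(H_{ju}v_{uk})^H,
\]
where the sum is over $u\sim j$ and the $k$ with limit exponent above $\theta$. The sum converges to a matrix of rank $\dim T_j(\theta)$. So eventually $R_j$ has at least $\dim T_j(\theta)$ eigenvalues above $\gamma^\theta$. Since $R_j\succeq I$, Fatou's lemma gives
\[
\liminf\frac{\log\det R_j}{\log\gamma}=\liminf\int_0^\infty\#\{\text{eigenvalues of }R_j\text{ above }\gamma^\theta\}\,d\theta\ge\int_0^1\dim T_j(\theta)\,d\theta .
\]
Dropping the trace term of $\Phi_\gamma$, we see that the lower limit is at least $\int_0^1(|T(\theta)|-c|S(\theta)|)\,d\theta\ge-\delta$.
\end{IEEEproof}

\subsubsection{Sum Rate Inequality}
Let each transmitter have $p$ antennas and send $\kappa_T$ messages. Let each receiver have $q$ antennas and decode $\kappa_R$ messages. Thus $(p,q,\kappa_T,\kappa_R)$ is $(N,M,1,K)$ in the uplink and $(M,N,K,1)$ in the downlink.

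\begin{proposition}\label{P:conv}
We have $\kappa_Rd\le q$ and $\kappa_Td\le p$. If $0<c<\infty$ is admissible, then $(\kappa_R+c\kappa_T)d\le\max\{q,cp\}$.
\end{proposition}
\begin{IEEEproof}
The bounds are homogeneous in $(p,q)$, so it suffices to prove them for $\bar d$. Fix the channel realization and take reliable codes of rate $R$ and length $\ell\to\infty$. Stack the $\ell$ slots.

Below, the constants in $O(\cdot)$ do not depend on $\gamma\ge1$ or on the code. If $g_i$ is the norm of the matrix of all links in slot $i$, then $\sum_i\log(1+g_i^2)=O(\ell)$ by the law of large numbers. Hence $\log\det(I+DD^H)=O(\ell)$ for any submatrix $D$ of the stacked channel.

The codewords $x_u$ are independent. Put $X_u=x_u+w_u$ with fresh independent $w_u\sim\CN(0,I)$, and define $Y_j$ as in Lemma~\ref{L:gauss}.

Given the other codewords, the receivers in the cell of $u$ observe $Dx_u+z$, where $D$ collects the direct links of $u$. By Fano's inequality and the chain rule,
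\begin{equation}\label{E:tx}
\kappa_T\ell R\le I(x_u;X_u)+I(x_u;Dx_u+z\,|\,X_u)+O(\ell)\le h(X_u)+h(z-Dw_u)+O(\ell)=h(X_u)+O(\ell).
\end{equation}

Let $v_j=\sum_{u\sim j}H_{ju}x_u+z_j$ be the ICI plus noise at receiver $j$. Fano's inequality gives $\kappa_R\ell R\le h(y_j)-h(v_j)+O(\ell)$. If $P_i$ is the total transmit power in slot $i$, then by concavity
\[
h(y_j)\le q\sum_i\big[\log(1+g_i^2)+\log(1+P_i)\big]\le\ell q\log\gamma+O(\ell).
\]
Also $h(Y_j)-h(v_j)=I(w;Y_j)\le I(w;\sum_{u\sim j}H_{ju}w_u+z_j)=O(\ell)$. Therefore
\begin{equation}\label{E:rx}
\kappa_R\ell R\le\ell q\log\gamma-h(Y_j)+O(\ell).
\end{equation}
The first two claims follow from $h(Y_j)\ge0$ and $h(X_u)\le\ell p\log(1+\gamma)$.

For the last claim, add the average of \eqref{E:rx} to $c$ times the average of \eqref{E:tx}. Apply Lemma~\ref{L:gauss}, noting that $\gamma^{-1}\mathbb E\|X_u\|^2=O(\ell)$. Divide by $\ell$ and let $\ell\to\infty$:
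\[
(\kappa_R+c\kappa_T)R\le q\log\gamma-\mathbb E\,\Phi_\gamma(H)+O(1).
\]
For constant channels the expectation is omitted. By admissibility, Lemma~\ref{L:snr} applies to almost every $H$ with $\delta=(cp-q)^+$. By \eqref{E:unif}, Fatou's lemma carries its conclusion through the expectation. Thus $(\kappa_R+c\kappa_T)\bar d\le q+(cp-q)^+$.
\end{IEEEproof}

\subsubsection{Admissible Ratios in Region II}
\begin{lemma}\label{L:moves}
Let $c$ be admissible for one direction.
\begin{enumerate}
\item[(a)] The ratio $1/c$ is admissible for the other direction.
\item[(b)] If $c\le\nu$, then $\nu-c$ is admissible for the same direction.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) \emph{Transposition.} We may assume $0<c<\infty$. The aligned pairs of the transposed channel are the pairs $(T^\perp,S^\perp)$ with $(S,T)$ aligned for $H$. By \eqref{E:adm},
\[
c^{-1}|T^\perp|-|S^\perp|=c^{-1}\big(q-cp+c|S|-|T|\big)\le(c^{-1}q-p)^+ .
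\]

(b) \emph{Complementation.} Let $H_j=[H_{ju}]_{u\sim j}$, a $q\times\nu p$ matrix, and let $E_j=\bigoplus_{u\sim j}S_u$. All transmitters disturb equally many receivers, so $\avg_j\dim E_j=\nu|S|$. We may assume $T_j=H_jE_j$. If $q\ge\nu p$, then $H_j$ is almost surely injective. Then $|T|=\nu|S|$ and there is nothing to prove.

Otherwise put $\tilde q=\nu p-q$. After a change of basis at each receiver, almost surely $H_j=[I,\ B_j]$. Define a channel of size $(p,\tilde q)$ by $\tilde H_j=[-B_j^T,\ I]$. Condition \eqref{E:adm} is unaffected by changes of basis at the receivers. So for both $H$ and $\tilde H$, ``almost every channel'' means ``almost every $(B_j)$''.

Let $\tilde T_j=\tilde H_jE_j^\perp$, so that $(S^\perp,\tilde T)$ is aligned for $\tilde H$. The kernel of $\tilde H_j$ is the image of the injective map $H_j^T$, and it meets $E_j^\perp$ in $H_j^TT_j^\perp$. Hence
\[
\dim\tilde T_j=(\nu p-\dim E_j)-(q-\dim T_j).
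\]
Averaging gives $|\tilde T|=\tilde q-\nu|S|+|T|$. Applying \eqref{E:adm} to $\tilde H$,
\[
(\nu-c)|S|-|T|=\tilde q-cp+\big(c|S^\perp|-|\tilde T|\big)\le(\tilde q-cp)^+=\big((\nu-c)p-q\big)^+ .
\]
\end{IEEEproof}

The recursion \eqref{E:seq} can be written as
\[
C_n^\A=a-C_{n-1}^\B,\qquad 1/C_n^\B=a/K-1/C_{n-1}^\A .
\]
The first relation is complementation in the uplink. The second is complementation in the downlink, preceded and followed by transposition. Starting from $C_0^\B=0$ and $C_0^\A=\infty$, induction shows that all $C_n^\A$ and $C_n^\B$ are admissible for the uplink.

\subsubsection{Admissible Ratios in Region I}
\begin{lemma}\label{L:interval}
Every $c>0$ with $c+K/c\le a$ is admissible for the uplink.
\end{lemma}
\begin{IEEEproof}
Take a channel of size $(p,q)$ whose patterns are exactly the feasible ones, and maximize $c|S|-|T|$ over its aligned pairs. The sum and the intersection of two aligned pairs are aligned, and their two values have the same total as those of the original pairs. So the sum of two maximizers is a maximizer, and one maximizer contains all others. Its pattern is the componentwise largest of the maximizing feasible patterns.

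Permuting the cells, or the users within a cell, preserves feasibility and the objective. It therefore fixes this largest pattern. These permutations act transitively on users and on BSs, so the pattern is uniform, say $(s,t)$.

Put $s'=p-s$ and $t'=q-t$. If $cs-t>(cp-q)^+$, then $t<cs$ and $cs'<t'$. In particular $s,t'>0$, and
\[
Kss'+tt'<(K/c+c)\,st'\le ast' .
\]
This contradicts Lemma~\ref{L:count}(a).
\end{IEEEproof}

Thus every $c\in\mathcal C$ is admissible for the uplink, and $1/c$ is admissible for the downlink. Proposition~\ref{P:conv}, applied with $c$ in the uplink and with $1/c$ in the downlink, gives \eqref{E:main} in both directions. The cases $c=0$ and $c=\infty$ are its first two bounds. Theorem~\ref{T:upper} is proved.

\subsection{Applications}
For $K=1$ the network is the $G$-user MIMO interference channel. Corollary~\ref{C:main} then gives $d=MN/(M+N)$ for time-varying channels whenever $M/N+N/M<G-1$. In \cite{WSJ} this value was conjectured to be optimal in most of that range. For example, with $G=4$ the ratios $19/10$ and $17/9$ were treated in \cite{WSJ} but lie outside the set $\mathcal Q$ of \cite{LY}. Here they need only the check $c+1/c\le3$.

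\section{Proof of Achievable DoF}\label{S:lower}
\subsection{Feasible Condition of Linear IA}
It suffices to find uplink precoders $U_u$ and receive filters $V_j$, possibly over several slots, such that
\begin{equation}\label{E:ia}
V_j^TH_{ju}U_u=0\quad(u\sim j),\qquad \big[V_j^TH_{ju}U_u\big]_{u\text{ in cell }j}\ \text{is invertible}.
\end{equation}
Each BS then inverts this matrix. The transposed equations give a downlink scheme, in which the BS applies the inverse before transmitting. After normalization, every stream sees an interference-free scalar channel with almost surely nonzero gain. It therefore carries one DoF per use of the scheme, by Fatou's lemma in the time-varying case.

\subsection{IA Transceiver in Region II}
Choose a spatial extension $m$ such that $s=m\,d^{\mathrm{Quan}}$ and
\[
t=rs,\qquad s'=Ks/r',\qquad t'=Ks
\]
are integers. By the definition of $d^{\mathrm{Quan}}$, we have $s+s'\le mN$ and $t+t'\le mM$. Switch off the surplus antennas. By \eqref{E:nbr},
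\[
Kss'+tt'=Ks^2(K/r'+r)=ast' .
\]
To apply Lemma~\ref{L:count}(b), we need $H'$ and $H''$ for which \eqref{E:hom} has only the zero solution.

Suppose $r<r'$, and take $H'$ and $H''$ outside the null sets in the admissibility of $r$ and $r'$. For a solution $(\varphi,\psi)$, the kernels form an aligned pair of $H'$ and the images form an aligned pair of $H''$. Since $t=rs$, admissibility of $r$ gives $|\ker\psi|\ge r|\ker\varphi|$, that is,
\[
|\im\psi|\le r|\im\varphi| .
\]
If $r'<\infty$, then $t'=r's'$, and admissibility of $r'$ gives $|\im\psi|\ge r'|\im\varphi|$. Hence $\varphi=0$. If $r'=\infty$, then $s'=0$ and again $\varphi=0$. In both cases the displayed inequality gives $\psi=0$.

The two points \eqref{E:exc}, where $r=r'$, are checked directly.
\begin{itemize}
\item For $(G,K)=(3,1)$, all blocks are square and the cross links form a hexagon. Let all blocks of $H'$ and $H''$ be $I$, except for one block of $H''$ equal to $2I$. Five equations make all $\varphi_u$ and $\psi_j$ equal, and the sixth makes them zero.
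\item For $(G,K)=(2,4)$, take $H'_j=\left[\begin{smallmatrix}1&0&1&1\\0&1&1&2\end{smallmatrix}\right]\otimes I_s$ and $H''_j=\left[\begin{smallmatrix}1&0&1&1\\0&1&1&3\end{smallmatrix}\right]\otimes I_{2s}$ at each BS. The first three equations give $\varphi_1=\varphi_2=\varphi_3$ and $\psi_j=\mathrm{diag}\{\varphi_1,\varphi_1\}$. The fourth gives $\varphi_4=\varphi_1$ and $3\varphi_4=2\varphi_1$, so all vanish.
\end{itemize}

So the pattern $(s,t)$ is feasible. Choose an aligned pair with this pattern as a function of the cross links alone. Let the $s$ columns of $U_u$ span $S_u$, and let the $Ks$ columns of $V_j$ span $T_j^\perp$. The first condition in \eqref{E:ia} holds. As the direct links vary, the matrix in the second condition runs over all $Ks\times Ks$ matrices. Its determinant is thus a nonzero polynomial in the direct links, and is almost surely nonzero. Each user obtains $s/m=d^{\mathrm{Quan}}$ DoF.

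For example, when $G=3$, $K=2$ and $(M,N)=(38,11)$, we have $(r,r')=(24/7,7/2)$ and $(s,t,s',t')=(7,24,4,14)$. The 28 interfering streams at each BS fit into 24 dimensions, which leaves 14 for its own users.

\subsection{IA Transceiver in Region I}
We use the monomial precoders of Cadambe and Jafar \cite{CJ}, applied antenna by antenna as in \cite{GJ,GMK}. Let $\Gamma$ be the number of scalar cross links. For $n\ge1$ put
\[
\alpha=n^\Gamma,\qquad\beta=\lceil KN\alpha/M\rceil,\qquad L=(n+1)^\Gamma+\beta .
\]
Over $L$ slots, the scalar cross links act as diagonal matrices $D_1,\dots,D_\Gamma$. For $k=n,n+1$, let $P_k$ have the columns $D_1^{e_1}\cdots D_\Gamma^{e_\Gamma}\mathbf 1$ with $0\le e_1,\dots,e_\Gamma<k$. Its rows evaluate distinct monomials at independent points. So almost surely any $k^\Gamma$ rows of $P_k$ are linearly independent.

Every user antenna sends $\alpha$ symbols along the columns of $P_n$. The ICI at every BS antenna then lies in the column span of $P_{n+1}$. To obtain \eqref{E:ia}, it suffices to show that the $KN\alpha$ desired vectors at a BS are linearly independent modulo these $M$ spans. This asks for a minor to be nonzero, so it is enough to exhibit one choice of direct links.

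Number the user antennas of the cell, the BS antennas and the slots from zero. For $i=0,\dots,KN\alpha-1$, connect user antenna $\lfloor i/\alpha\rfloor$ to BS antenna $\lfloor i/\beta\rfloor$ with gain one in slot $i\bmod L$. Set all other direct gains to zero. Since $\alpha,\beta\le L$, each user antenna is heard in $\alpha$ distinct slots. Each BS antenna hears at most one of them per slot, and hears none in at least $(n+1)^\Gamma$ slots.

Suppose that a desired signal and a vector from the $M$ spans add to zero. The idle slots force the latter vector to vanish. The $\alpha$ slots of each user antenna then force its symbols to vanish. This proves the independence.

Each user thus obtains $N\alpha/L$ DoF, which tends to $N/(1+KN/M)=d^{\mathrm{Decom}}$ as $n\to\infty$. Theorem~\ref{T:lower} is proved.

\section{Conclusion}\label{S:end}
The DoF of the symmetric MIMO-IBC are governed by the set $\mathcal C$ of admissible ratios. Each of them gives an upper bound through a single entropy inequality. Its isolated points come from transposition and complementation, and its interval comes from the proper condition. Linear IA meets the bound between neighboring points, and asymptotic IA meets it on the interval. This proves the theorem of Liu and Yang and extends its converse to all of Region I.

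\end{document}
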